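\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\divo}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[An energy method for the $p$-Laplace equation]{An energy method for the $p$-Laplace equation\\ above a Lipschitz graph in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Nystr\"om and Ros\'en on the existence of $p$-harmonic functions above a Lipschitz graph with one partial derivative prescribed in a fractional Sobolev space. The proof rests on the Lax--Milgram lemma with a weight adapted to the domain. It yields an explicit range of $p$ that does not depend on the Lipschitz constant.
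\end{abstract}

\maketitle

\section{Introduction}
\noindent
In \cite{NR}, Nystr\"om and Ros\'en carried the first order approach to elliptic boundary value problems, see \cite{AA}, \cite{R}, over to a non-linear equation. They showed that above a Lipschitz graph in the plane, for $p$ close to $2$, one can prescribe a partial derivative of a $p$-harmonic function on the boundary, with data in $\dot H^\sigma(\R)$, $0<\sigma<1$. Their proof, the only one known to us, applies a fixed point theorem to a Cauchy integral representation. It uses a holomorphic functional calculus based on the theorem of Coifman, McIntosh and Meyer \cite{CMcM}, weighted maximal regularity estimates, and the well-posedness of linear problems with measurable coefficients. It also uses quasiregular mappings, to control the critical points of solutions.

The purpose of this paper is to prove the theorem without any of these tools. We take $\Delta u$ as the unknown, so that the only linear problem to be solved is the Dirichlet problem for the Laplacian. We regularize the equation and pass to the limit in divergence form, so that critical points play no role. Both devices are classical, see \cite{C}, \cite{MW}, \cite[Chapter 12]{GT}. As in \cite{NR}, we conclude with a fixed point theorem of Schauder type.

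What remains is an $L^2$ estimate for the Dirichlet problem with the weight $\dist(\cdot,\partial\Omega)^{1-2\sigma}$. In bounded Lipschitz domains this estimate is known for all $0<\sigma<1$, by way of non-tangential maximal function estimates. See Shen \cite[Theorem 1.3]{S}, and Jerison and Kenig \cite{JK} for its counterpart in fractional Sobolev spaces. The energy method of Ne\v cas \cite{N} and Agmon \cite{A}, in which the weight is put into the test function and the error is absorbed by Hardy's inequality, is much simpler. With the usual distance, however, it requires $|1-2\sigma|$ to be small, compare \cite[Theorem 7.2]{S}. Our main observation is that it covers the whole range if the distance is replaced by
\[
G/\partial_yG,
\]
where $G$ is the Green function with pole at infinity. This is a quotient of two positive harmonic functions, and every such quotient satisfies Hardy's inequality with the constant of the half-plane, by the supersolution construction of Devyver, Fraas and Pinchover \cite{DFP}. We have not seen this weight used for this purpose before.

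To state the results, let $\phi:\R\to\R$ be Lipschitz with $\|\phi'\|_\infty\le M$, and put
\[
\Omega=\{(x,y):y>\phi(x)\},\qquad t=y-\phi(x).
\]
Given $0<\sigma<1$, let
\[
\|F\|_\sigma^2=\iint_\Omega|F|^2t^{1-2\sigma}\,dxdy,\qquad
[h]_\sigma^2=\iint_{\R^2}\frac{|h(x+r)-h(x)|^2}{|r|^{1+2\sigma}}\,dxdr.
\]
We denote by $L^2_\sigma$ the Hilbert space with norm $\|\cdot\|_\sigma$, by $\dot H^\sigma(\R)$ the set of $h\in L^2_\loc(\R)$ with $[h]_\sigma<\infty$, and by $W_\sigma$ the set of $f\in W^{1,2}_\loc(\Omega)$ with $\|\nabla f\|_\sigma<\infty$. Matrices carry the operator norm. The constants in $\lesssim$ and $\approx$ depend only on $\sigma$ and $M$.

For $f\in W_\sigma$ write $f_t(x)=f(x,\phi(x)+t)$. Integration along vertical lines and the Cauchy--Schwarz inequality show that the \emph{trace} $f_0=\lim_{t\to0^+}f_t$ exists a.e., and that
\begin{equation}\label{vertical}
\|f_t-f_0\|_{L^2(\R)}\lesssim t^\sigma\|\nabla f\|_\sigma.
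\end{equation}
The map $f\mapsto f_0$ is bounded from $W_\sigma$ to $\dot H^\sigma(\R)$, see \eqref{trace}, so it agrees with the trace defined by continuous extension in \cite{NR}.

Let $1<p<\infty$ and $a(\xi)=|\xi|^{p-2}\xi$. A \emph{weak solution} to the $p$-Laplace equation
\begin{equation}\label{plap}
\divo a(\nabla u)=0
\end{equation}
is a function $u\in W^{1,p}_\loc(\Omega)$ satisfying \eqref{plap} in the sense of distributions; see Remark \ref{local} concerning global integrability. Our main result is the following. It is \cite[Theorem 1.2]{NR}, where $\delta$ is an unspecified constant depending on $\sigma$ and $M$.

\begin{theorem}\label{main}
Let $0<\sigma<1$ and $|p-2|<\delta:=\min(\sigma,1-\sigma)$. For every real-valued $h\in\dot H^\sigma(\R)$ there is a weak solution $u$ to \eqref{plap} in $\Omega$ such that
\[
\iint_\Omega|\nabla^2u|^2(y-\phi(x))^{1-2\sigma}\,dxdy\le C(p,\sigma,M)\,[h]_\sigma^2
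\]
and $\partial_xu$ has trace $h$. The same holds with $\partial_yu$ in place of $\partial_xu$.
\end{theorem}

Our proof does not use the Cauchy representation \cite[Theorem 1.1]{NR}. For completeness we prove that result as well, by identifying it with the Cauchy--Pompeiu formula. Identify $\R^2$ with $\mathbb C$, and let
\[
\gamma(x)=x+i\phi(x),\qquad f=\partial_xu-i\partial_yu,\qquad D=-i(\partial_x+\phi'\partial_y),\qquad B_0=1/\gamma'.
\]
Where $f\ne0$, let $(a_{jk})$ be the symmetric part of the Jacobian matrix $(\nabla a)(\nabla u)$. The coefficient matrix of \cite[Section 2]{NR} is
\begin{equation}\label{B}
B(f)=\frac1\Lambda\begin{bmatrix}a_{22}&\phi'a_{11}\\ 2a_{12}-\phi'a_{11}&a_{11}\end{bmatrix},\qquad
\Lambda=a_{22}-2\phi'a_{12}+(\phi')^2a_{11}>0,
\end{equation}
and we set $B(0)=B_0$. Fix $z_*\notin\overline\Omega$, let $k(\zeta,z)=(\zeta-z)^{-1}-(\zeta-z_*)^{-1}$, and define
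\begin{align*}
S_0g(z)&=\frac1{2\pi i}\int_\R g(r)\,k(\gamma(r),z)\,\gamma'(r)\,dr,\\
\tilde Sq(z)&=\frac1{2\pi i}\int_0^\infty\!\!\int_\R q_s(r)\,k(\gamma(r)+is,z)\,\gamma'(r)\,drds.
\end{align*}
The second term of $k$ makes the integrals converge at infinity. It only fixes the additive constants, which the homogeneous spaces of \cite{NR} leave free.

\begin{theorem}\label{cauchy}
Let $1<p<\infty$ and $0<\sigma<1$, and let $u$ be a weak solution to \eqref{plap} with $\|\nabla^2u\|_\sigma<\infty$. Put $g=f_0$ and $q=(B_0-B(f))Df$. Then $g\in\dot H^\sigma(\R)$, and
\[
f=S_0g+\tilde Sq\quad\text{a.e.\ in }\Omega,\qquad
f_0=\lim_{t\to0^+}(S_0g)_t+(\tilde Sq)\circ\gamma,
\]
where the limit exists in $\dot H^\sigma(\R)$ and in $L^2_\loc(\R)$.
\end{theorem}

In the notation of \cite{NR} the last term is $\int_0^\infty(S_0q_s)_{-s}\,ds$. In the arXiv version of \cite{NR} it is preceded by a minus sign, but the kernels defined there give a plus sign.

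\subsection{Organization of the paper}
Section 2 contains two reductions, and section 3 the weight and the linear estimate. Theorem \ref{main} is proved in section 4.1, and Theorem \ref{cauchy}, independently, in section 4.2. In section 5 we treat the more general quasi-linear equations of \cite{NR} and enlarge the range of $p$. Only textbook results are used without proof.

\section{Reduction to a linear problem}

\subsection{The regularized equation}
For $0<\epsilon\le1$ let
\[
a_\epsilon(\xi)=(\epsilon+|\xi|^2)^{(p-2)/2}\xi,\qquad
N_\epsilon(u)=(2-p)\,\frac{(\nabla^2u\,\nabla u)\cdot\nabla u}{\epsilon+|\nabla u|^2}.
\]
If $u\in W^{2,2}_\loc(\Omega)$, then $\nabla u\in L^s_\loc$ for all $s<\infty$, because we are in the plane. Since $a_\epsilon$ is smooth and $\nabla a_\epsilon$ has polynomial growth, the chain rule applies. It gives $a_\epsilon(\nabla u)\in W^{1,1}_\loc$ and
\begin{equation}\label{chain}
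\divo a_\epsilon(\nabla u)=(\epsilon+|\nabla u|^2)^{(p-2)/2}\bigl(\Delta u-N_\epsilon(u)\bigr).
\end{equation}

\begin{lemma}\label{limits}
Assume that $u_n\to u$ weakly in $W^{2,2}_\loc(\Omega)$. Then, as distributions,
\begin{enumerate}
\item $N_\epsilon(u_n)\to N_\epsilon(u)$ for each fixed $\epsilon$,
\item $a_{\epsilon_n}(\nabla u_n)\to a(\nabla u)$ whenever $\epsilon_n\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Rellich's theorem, $\nabla u_n\to\nabla u$ in $L^s_\loc$ for all $s<\infty$. The coefficients of $\nabla^2u_n$ in $N_\epsilon(u_n)$ are bounded continuous functions of $\nabla u_n$. They therefore converge strongly in $L^2_\loc$, which gives (1). Moreover $a_\epsilon\to a$ locally uniformly and $|a_\epsilon(\xi)|\le C(1+|\xi|)^{p-1}$. Hence $a_{\epsilon_n}(\nabla u_n)$ is bounded in $L^2_\loc$ and tends to $a(\nabla u)$ locally in measure, which gives (2).
\end{proof}

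\subsection{Recovering a function from one derivative}
If $\Delta u=F$, then $v=\partial_xu$ satisfies $\Delta v=\partial_xF$. In the plane this step can be reversed.

\begin{lemma}\label{potential}
Let $F\in L^2_\loc(\Omega)$ and $v\in W^{1,2}_\loc(\Omega)$ satisfy $\Delta v=\partial_xF$. Then there is $u\in W^{2,2}_\loc(\Omega)$, depending linearly and continuously on $(v,F)$, such that
\[
\partial_xu=v,\qquad\Delta u=F,\qquad|\nabla^2u|\le|\nabla v|+|F|.
\]
The same holds with $\partial_y$ in place of $\partial_x$.
\end{lemma}

\begin{proof}
The field $(\partial_yv,F-\partial_xv)$ is curl free and $\Omega$ is simply connected, so the field equals $\nabla w$ for some $w\in W^{1,2}_\loc(\Omega)$. Then $(v,w)$ is also curl free, so it equals $\nabla u$ for some $u$, and
\[
\nabla^2u=\begin{bmatrix}\partial_xv&\partial_yv\\ \partial_yv&-\partial_xv\end{bmatrix}+\begin{bmatrix}0&0\\0&F\end{bmatrix}.
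\]
We normalize $w$ and $u$ to have mean zero on a fixed closed disc in $\Omega$. Continuity then follows from Poincar\'e's inequality. The argument is symmetric in $x$ and $y$.
\end{proof}

\section{An adapted weight and linear estimates}
\noindent
We first construct the weight. The bound $|\partial_xG|\le M\partial_yG$ in the next proof is a known property of the Riemann map, see \cite{K}, \cite[Theorem 1.9]{JK2}, and we derive it by the usual argument for Julia's lemma. The inequality \eqref{hardy} is an instance of the construction in \cite{DFP}.

\begin{lemma}\label{weight}
There is a smooth function $\tau\approx t$ on $\Omega$ such that
\begin{equation}\label{hardy}
\iint_\Omega\theta^2|\nabla\log\tau|^2\le4\iint_\Omega|\nabla\theta|^2\qquad\text{for all real }\theta\in C_0^\infty(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi$ map $\Omega$ conformally onto the upper half-plane. As $n\to\infty$, the points $\Psi(in)$ leave every compact subset of the half-plane. After composing with a M\"obius map, we may assume that $\Psi(in)\to\infty$ along a subsequence. Put $G=\operatorname{Im}\Psi$.

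If $\operatorname{Im}e\ge M|\operatorname{Re}e|$, then $z\mapsto z+e$ maps $\Omega$ into itself. By the Schwarz--Pick lemma it does not increase hyperbolic distances, that is,
\[
\frac{|\Psi(z+e)-\Psi(in+e)|^2}{G(z+e)\,G(in+e)}\le\frac{|\Psi(z)-\Psi(in)|^2}{G(z)\,G(in)}.
\]
The same lemma, on the disc with centre $in$ and radius $\dist(in,\partial\Omega)\to\infty$, gives $\Psi(in+e)-\Psi(in)=o(G(in))$. Thus $G(in+e)/G(in)$ and $\Psi(in+e)/\Psi(in)$ tend to $1$. Dividing the left side by the right side and passing to the limit, we get $G(z)\le G(z+e)$. Hence $\partial_yG\ge0$ and $|\partial_xG|\le M\partial_yG$, so that $\partial_yG\approx|\nabla G|=|\Psi'|>0$. By Koebe's theorem, $G/|\Psi'|$ lies between $\frac12\dist(\cdot,\partial\Omega)$ and $2\dist(\cdot,\partial\Omega)$. Therefore
\[
\tau:=G/\partial_yG\approx\dist(\cdot,\partial\Omega)\approx t.
\]

Let $P=\nabla\log G$ and $Q=\nabla\log\partial_yG$, so that $P-Q=\nabla\log\tau$. Since $G$ and $\partial_yG$ are harmonic, $\divo P=-|P|^2$ and $\divo Q=-|Q|^2$. An integration by parts now gives
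\begin{align*}
0\le\iint_\Omega|2\nabla\theta-\theta(P+Q)|^2
&=\iint_\Omega4|\nabla\theta|^2+\theta^2\bigl(|P+Q|^2-2|P|^2-2|Q|^2\bigr)\\
&=\iint_\Omega4|\nabla\theta|^2-\theta^2|P-Q|^2.\qedhere
\end{align*}
\end{proof}

Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the norm and inner product of the unweighted space $L^2(\Omega)$, and put
\[
\rho=\tau^{1/2-\sigma},\qquad\beta=|1-2\sigma|<1,\qquad\kappa=\frac{1+\beta}{1-\beta}.
\]
Then $\|\rho F\|\approx\|F\|_\sigma$ and $\kappa+1=1/\delta$. Let $V$ be the completion of $C_0^\infty(\Omega)$ in the norm $\|\rho\nabla v\|$. By \eqref{vertical}, test functions satisfy $\|v_t\|_{L^2(\R)}\lesssim t^\sigma\|\rho\nabla v\|$. Consequently $V$ embeds continuously in $W^{1,2}_\loc(\Omega)$, and its elements are functions in $W_\sigma$ with trace zero.

\begin{lemma}\label{dirichlet}
For every vector field $E\in L^2_\sigma$ there is a unique $v\in V$ with $\Delta v=\divo E$. It satisfies $\|\rho\nabla v\|\le\kappa\|\rho E\|$.
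\end{lemma}

\begin{proof}
For $v\in C_0^\infty(\Omega)$ put $X_v=\nabla(\rho v)$ and $Y_v=v\nabla\rho$. Then
\begin{equation}\label{XY}
X_v-Y_v=\rho\nabla v,\qquad X_v+Y_v=\rho^{-1}\nabla(\rho^2v),\qquad\|Y_v\|\le\beta\|X_v\|,
\end{equation}
the last by \eqref{hardy} with $\theta=\rho v$. In particular $(1-\beta)\|X_v\|\le\|\rho\nabla v\|$, so $X$ and $Y$ extend to bounded operators on $V$, and \eqref{XY} persists. The bilinear form $\langle X_v-Y_v,X_\psi+Y_\psi\rangle$ is thus bounded on $V$. It is coercive, since
\begin{equation}\label{coercive}
\|X_v\|^2-\|Y_v\|^2\ge\kappa^{-1}(\|X_v\|+\|Y_v\|)^2\ge\kappa^{-1}\|\rho\nabla v\|^2.
\end{equation}
By the Lax--Milgram lemma there is a unique $v\in V$ such that
\begin{equation}\label{LM}
\langle X_v-Y_v,X_\psi+Y_\psi\rangle=\langle\rho E,X_\psi+Y_\psi\rangle\qquad\text{for all }\psi\in V.
\end{equation}
For $\psi\in C_0^\infty(\Omega)$ this reads $\iint_\Omega(\nabla v-E)\cdot\nabla(\rho^2\psi)=0$. As $\rho$ is smooth and positive, \eqref{LM} is equivalent to $\Delta v=\divo E$. Taking $\psi=v$ and using \eqref{coercive}, we obtain $\|\rho\nabla v\|\le\|X_v\|+\|Y_v\|\le\kappa\|\rho E\|$.
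\end{proof}

\begin{lemma}\label{linear}
Let $h\in\dot H^\sigma(\R)$. There is a continuous affine map $F\mapsto u_F$ from $L^2_\sigma$ to $W^{2,2}_\loc(\Omega)$ such that $\Delta u_F=F$, the trace of $\partial_xu_F$ is $h$, and
\begin{equation}\label{hessian}
\|\rho\nabla^2u_F\|\le\delta^{-1}\|\rho F\|+c\,[h]_\sigma,\qquad c=c(\sigma,M).
\end{equation}
The same holds with $\partial_y$ in place of $\partial_x$.
\end{lemma}

\begin{proof}
We use the standard extension of $h$. Choose $\eta\in C_0^\infty(-1,1)$ with integral $1$, and define $H$ on $\Omega$ by $H_t(x)=t^{-1}\int h(r)\eta((r-x)/t)\,dr$. The derivatives of the kernel in $x$ and $t$ are $O(t^{-2})$ and have integral zero. Hence
\[
|\nabla H|^2\lesssim t^{-3}\int_{|r|<t}|h(x+r)-h(x)|^2\,dr.
\]
Multiplying by $t^{1-2\sigma}$ and integrating, first in $t$, we get $\|\nabla H\|_\sigma\lesssim[h]_\sigma$. The trace of $H$ is $h$.

Let $E=(F,0)$, and use Lemma \ref{dirichlet} to find $\tilde v\in V$ with $\Delta\tilde v=\divo(E-\nabla H)$. Then $v=\tilde v+H$ has trace $h$, solves $\Delta v=\partial_xF$, and satisfies
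\[
\|\rho\nabla v\|\le\kappa\|\rho F\|+(\kappa+1)\|\rho\nabla H\|.
\]
Lemma \ref{potential} provides $u_F$, and \eqref{hessian} follows since $\kappa+1=1/\delta$. For $\partial_y$, take $E=(0,F)$.
\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{main}}
We use the Schauder--Tychonoff theorem \cite[V.10.5]{DS}: a continuous map of a non-empty compact convex subset of a locally convex space into itself has a fixed point.

Let $u_F$ be as in Lemma \ref{linear}, for either boundary condition, and put $T_\epsilon F=N_\epsilon(u_F)$. Since $|N_\epsilon(u)|\le|p-2|\,|\nabla^2u|$, the estimate \eqref{hessian} gives
\begin{equation}\label{selfmap}
\|\rho\,T_\epsilon F\|\le\lambda\|\rho F\|+c\,[h]_\sigma,\qquad\lambda=|p-2|/\delta<1.
\end{equation}
Hence every $T_\epsilon$ maps the ball
\[
\mathcal C=\{F\in L^2_\sigma:\|\rho F\|\le c\,[h]_\sigma/(1-\lambda)\}
\]
into itself. In the weak topology $\mathcal C$ is compact and metrizable. If $F_n\to F$ weakly in $\mathcal C$, then $u_{F_n}\to u_F$ weakly in $W^{2,2}_\loc(\Omega)$, because $F\mapsto u_F$ is continuous and affine. By Lemma \ref{limits}(1), the bounded sequence $T_\epsilon F_n$ then converges weakly to $T_\epsilon F$. So $T_\epsilon$ has a fixed point $F_\epsilon\in\mathcal C$, and \eqref{chain} shows that
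\[
\divo a_\epsilon(\nabla u_{F_\epsilon})=0.
\]
Choose $\epsilon_n\to0$ such that $F_{\epsilon_n}$ converges weakly to some $F\in\mathcal C$. By Lemma \ref{limits}(2), $u=u_F$ is a weak solution to \eqref{plap}. By Lemma \ref{linear} it satisfies the boundary condition and the estimate. \qed

\begin{remark}\label{local}
Let $\Omega_R=\{|x|<R,\ 0<t<R\}$. H\"older's inequality gives $\nabla^2u\in L^s(\Omega_R)$ for $1\le s<2/(1+\beta)$. Since $p\beta<2$, Sobolev's embedding shows that our solution lies in $W^{1,p}(\Omega_R)$ for every $R$. The definition of a weak solution in \cite{NR} is written with $W^{1,p}(\Omega)$, but it has to be read locally, as no such integrability at infinity can hold in general. Indeed, for $p=2$ and $\phi=0$ it would force $h\in H^{-1/2}(\R)$. This fails for $h=(1+x^2)^{1/16}\in\dot H^{3/4}(\R)$, whatever constant is added.
\end{remark}

\subsection{Proof of Theorem \ref{cauchy}}
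The equation is needed only to show that
\begin{equation}\label{dbar}
\gamma'q=-2i\,\partial_{\bar z}f\qquad\text{a.e.\ in }\Omega.
\end{equation}
Both sides vanish a.e.\ on $\{f=0\}$, since $\nabla f$ does. Let $\chi\in C_0^\infty(\R^2\setminus\{0\})$ and $\theta\in C_0^\infty(\Omega)$. As $a(\nabla u)\in L^2_\loc$, we may test \eqref{plap} with $\theta\chi(\nabla u)\in W^{1,2}$. The integral is unchanged if $a$ is replaced by a compactly supported $C^1$ field that agrees with $a$ near the support of $\chi$, and we may then integrate by parts. It follows that
\[
\mathcal Lu:=a_{11}u_{xx}+2a_{12}u_{xy}+a_{22}u_{yy}=0\qquad\text{a.e.\ on }\{f\ne0\}.
\]
As vectors, $\partial_yf=(u_{xy},-u_{yy})$ and $Df=-(u_{xy}+\phi'u_{yy},\,u_{xx}+\phi'u_{xy})$. So on this set \eqref{B} gives $\partial_yf+B(f)Df=-\Lambda^{-1}(\phi',1)\mathcal Lu=0$. Thus $\gamma'q=Df+\gamma'\partial_yf=\partial_yf-i\partial_xf$, which is \eqref{dbar}. The rest of the proof applies to any $f\in W_\sigma$.

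We next recall the proof of the classical trace inequality, see \cite{U}. Let $b(t)=\|(\nabla f)_t\|_{L^2(\R)}$. Moving up to height $t$, across, and down again, and averaging over $0<t<|r|$, we find $\|f_0(\cdot+r)-f_0\|_{L^2(\R)}\lesssim\int_0^{|r|}b$. By the one-dimensional Hardy inequality,
\begin{equation}\label{trace}
[f_0]_\sigma^2\lesssim\int_0^\infty\Bigl(\int_0^rb\Bigr)^2\frac{dr}{r^{1+2\sigma}}\le\sigma^{-2}\int_0^\infty b(t)^2t^{1-2\sigma}dt=\sigma^{-2}\|\nabla f\|_\sigma^2.
\end{equation}
In particular $g\in\dot H^\sigma(\R)$, and so $\int|g|^2(1+|x|)^{-1-2\sigma}dx<\infty$ by Fubini's theorem. The Cauchy--Schwarz inequality and \eqref{vertical} now give, for $R\ge1$,
\begin{equation}\label{growth}
\int_{-R}^R|g|=O(R^{1+\sigma}),\qquad\iint_{\Omega_R}|\nabla f|=O(R^{1/2+\sigma}),\qquad\iint_{\Omega_R}|f|=O(R^{2+\sigma}).
\end{equation}
Since $k(\zeta,z)=O(|\zeta|^{-2})$ as $\zeta\to\infty$, the integrals $S_0g(z)$ and $\tilde Sq(z)$ converge absolutely for a.e.\ $z\in\Omega$.

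Let $\chi_R$ be a cutoff which equals $1$ on $\Omega_{R/2}$ and $0$ on $\Omega\setminus\Omega_R$, with $|\nabla\chi_R|\lesssim1/R$. Apply the Cauchy--Pompeiu formula to $\chi_Rf\in W^{1,1}(\Omega_R)$, at $z$ and at the exterior point $z_*$, and subtract. For a.e.\ $z\in\Omega_{R/2}$ we get
\[
f(z)=\frac1{2\pi i}\int_{\partial\Omega}\chi_Rf\,k(\zeta,z)\,d\zeta-\frac1\pi\iint_\Omega\bigl(\chi_R\,\partial_{\bar\zeta}f+f\,\partial_{\bar\zeta}\chi_R\bigr)k(\zeta,z)\,dA(\zeta).
\]
By \eqref{growth}, the term containing $\partial_{\bar\zeta}\chi_R$ is $O(R^{\sigma-1})$. Letting $R\to\infty$ and using \eqref{dbar}, we obtain $f=S_0g+\tilde Sq$.

It remains to let $t\to0$ in the two terms. Write $z_t=\gamma(x)+it$, and note that $|\gamma(r)+is-z_t|\approx|r-x|+|s-t|$. Since $\int_{\partial\Omega}(\zeta-z_t)^{-2}d\zeta=0$, we have
\[
|(S_0g)'(z_t)|\lesssim m(x,t):=\int_\R\frac{|g(x+r)-g(x)|}{r^2+t^2}\,dr.
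\]
By the Cauchy--Schwarz inequality,
\[
m(x,t)^2\lesssim t^{\sigma-1}\int_\R\frac{|g(x+r)-g(x)|^2}{|r|^\sigma(r^2+t^2)}\,dr,
\]
and integration gives $\|m\|_\sigma\lesssim[g]_\sigma$. So $S_0g\in W_\sigma$. As $m$ decreases in $t$, dominated convergence gives $\|(S_0g)'(\cdot+it)-(S_0g)'\|_\sigma\to0$. By \eqref{trace} and \eqref{vertical}, $(S_0g)_t$ converges in $\dot H^\sigma(\R)$ and in $L^2_\loc(\R)$.

For the solid integral, let $\zeta=\gamma(r)+is$. Since $t\le|\zeta-z_t|+|\zeta-z_0|$,
\[
|k(\zeta,z_t)-k(\zeta,z_0)|=\frac t{|\zeta-z_t||\zeta-z_0|}\le\frac{2t^{\sigma/2}}{\min(|\zeta-z_t|,|\zeta-z_0|)^{1+\sigma/2}}.
\]
The integral of this in $x$ is $\lesssim t^{\sigma/2}(|s-t|^{-\sigma/2}+s^{-\sigma/2})$. Fix $R\ge1$. The integrals $\int_0^{2R}|s-t|^{-\sigma}s^{2\sigma-1}ds$ are bounded for $0\le t\le1$. So by the Cauchy--Schwarz inequality, the points $\zeta\in\Omega_{2R}$ contribute $O(t^{\sigma/2})$ to the $L^1(-R,R)$ norm of $(\tilde Sq)_t-(\tilde Sq)\circ\gamma$. By \eqref{growth}, the other points contribute $O(t)$. Hence $(\tilde Sq)\circ\gamma$ converges absolutely a.e., and it is the limit of $(\tilde Sq)_t$ in $L^1_\loc(\R)$. \qed

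\section{Concluding remarks}
\noindent
The method also covers the general equations in \cite[Section 5]{NR}. Let $1<p<\infty$, and let $a:\R^2\to\R^2$ be continuous, and $C^1$ away from the origin. Assume that for some $0<\nu\le L$, all $\xi\ne0$ and all unit vectors $e$,
\begin{equation}\label{structure}
|a(\xi)|+|\nabla a(\xi)||\xi|\le L|\xi|^{p-1},\qquad(\nabla a(\xi)e)\cdot e\ge\nu|\xi|^{p-2}.
\end{equation}
The proof of Theorem \ref{cauchy} applies without change and gives \cite[Theorem 5.1]{NR}. For solvability, let $A(\xi)$ be the symmetric part of $\nabla a(\xi)$, and let $K$ be the supremum over $\xi\ne0$ of the ratio of its largest to its smallest eigenvalue.

\begin{theorem}\label{general}
Assume \eqref{structure}, and let $0<\sigma<1$ satisfy $K|1-2\sigma|<1$. Then the conclusions of Theorem \ref{main} hold for the equation $\divo a(\nabla u)=0$, with a constant $C(K,\sigma,M)$.
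\end{theorem}

\begin{proof}
We first sharpen Lemma \ref{dirichlet} to
\begin{equation}\label{reflection}
\|\rho(2\nabla v-E)\|\le\kappa\|\rho E\|.
\end{equation}
Write $X=X_v$, $Y=Y_v$, $U=X-Y$ and $Z=U-\rho E$. By \eqref{LM}, $Z$ is orthogonal to $X+Y$. Furthermore,
\begin{gather*}
(1+\beta^2)U=(1-\beta^2)(X+Y)+2(\beta^2X-Y),\\
\|\beta^2X-Y\|^2-\beta^2\|U\|^2=(1-\beta^2)(\|Y\|^2-\beta^2\|X\|^2)\le0.
\end{gather*}
Hence $(1+\beta^2)\langle U,Z\rangle\le\beta(\|U\|^2+\|Z\|^2)$. This is equivalent to $(1-\beta)\|U+Z\|\le(1+\beta)\|U-Z\|$, which is \eqref{reflection}.

Now let $a_\epsilon$ be the convolution of $a\in W^{1,1}_\loc(\R^2)$ with a non-negative mollifier. It has the growth and convergence properties used in section 2.1. The symmetric part $A_\epsilon$ of $\nabla a_\epsilon$ is positive definite. Its eigenvalue ratio is at most $K$, because the inequalities $Ae\cdot e\le K\,Ae'\cdot e'$, for unit vectors $e,e'$, survive averaging. Thus
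\[
\frac{2A_\epsilon}{\tr A_\epsilon}=I-\begin{bmatrix}\mu_1&\mu_2\\ \mu_2&-\mu_1\end{bmatrix},\qquad|\mu|\le\frac{K-1}{K+1},
\]
with $\mu=(\mu_1,\mu_2)$ continuous. Redefine $N_\epsilon(u)=\mu(\nabla u)\cdot(u_{xx}-u_{yy},2u_{xy})$. Then Lemma \ref{limits} holds, and so does \eqref{chain} with the factor $\frac12\tr A_\epsilon(\nabla u)$.

In the notation of the proof of Lemma \ref{linear}, for either boundary condition,
\[
|N_\epsilon(u_F)|\le\frac{K-1}{K+1}\,|2\nabla v-E|,\qquad 2\nabla v-E=\bigl(2\nabla\tilde v-(E-\nabla H)\bigr)+\nabla H.
\]
Applying \eqref{reflection} to $\tilde v$, we obtain \eqref{selfmap} with $\lambda=\kappa(K-1)/(K+1)$. This is less than $1$ precisely when $K\beta<1$, and the rest of section 4.1 applies as it stands.
\end{proof}

Theorem \ref{general} contains \cite[Theorem 5.2]{NR}, where the hypothesis is that $\omega=\sup_{f\ne0}|B(f)-B_0|$ is small. Indeed, by \eqref{B} the symmetric part of $B(f)$ has the same eigenvalue ratio as $A$, while that of $B_0$ is $(1+(\phi')^2)^{-1}I$. So $(K-1)/(K+1)\le(1+M^2)\omega$, and it suffices that $\kappa(1+M^2)\omega<1$.

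For the $p$-Laplace equation, $K=\max(p-1,1/(p-1))$. Theorem \ref{main} therefore holds above every Lipschitz graph as soon as
\[
|1-2\sigma|<\min\Bigl(p-1,\frac1{p-1}\Bigr).
\]
In particular, for $\sigma=1/2$ it holds for all $1<p<\infty$. We do not know whether this range is optimal.

\end{document}
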